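\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Logarithmic and polynomial speeds for Sinai's walk perturbed by long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Sinai's walk on $\Z$, in an environment with a symmetric law, perturbed by jumps of unbounded length. The perturbed walk is not reversible and has no explicit potential. We show that it is as slow as the jumps allow. If jumps of length $k$ occur at a rate of order $k^{-1-s}$, then by time $t$ the walk reaches distance $t^{1/s}$, up to logarithmic factors, for every $s>0$. In particular, it is subdiffusive whenever the jumps have finite variance. If the rate is of order $\exp(-\lambda k^\gamma)$, the distance is $(\log t)^\beta$ with $\beta=\max\{2,1/\gamma\}$, up to iterated logarithms. For $\gamma>1/2$ we also prove Sinai's localization theorem, with the Kesten--Golosov limit law. There is no smallness assumption on the disorder or on the perturbation.
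\end{abstract}

\section{Introduction}

A nearest-neighbour walk in a recurrent i.i.d.\ random environment on $\Z$ travels a distance of order $(\log t)^2$ in time $t$. How stable is this logarithmic speed? Menshikov and Wade \cite{mw} perturbed the transition probabilities by an amount that vanishes at infinity, and found that the exponent $2$ can be replaced by any $\beta>1$. Gallesco, Popov and Sch\"utz \cite{gps} later found the exact speed in the transient case. Sparse and heavy-tailed environments give further exponents \cite{hmw,mrs}. All these walks move between neighbouring sites. They are therefore reversible, and their analysis rests on explicit formulae involving a potential.

In this paper the perturbation consists of jumps of arbitrary length. We first recall the unperturbed result. For a two-sided standard Brownian motion $W$, let $\chi(W)$ be the location of the bottom of the valley of depth $1$ that contains the origin (see Section \ref{secloc}).

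\begin{theorem}\label{thmsinai}
\cite{sinai,kesten,golosov} Let $(X_t)$ be the nearest-neighbour walk that steps to the right from $x$ with probability $p_x$, where the $p_x$ are i.i.d.\ and bounded away from $0$ and $1$. Suppose that $\log((1-p_0)/p_0)$ has mean $0$ and variance $\sigma^2>0$. Then there are functions $\chi_t$ of the environment such that $X_t/(\log t)^2-\chi_t\to0$ in probability, and $\sigma^2\chi_t$ converges in law to $\chi(W)$.
\end{theorem}

Sinai \cite{sinai} asked whether his theorem holds for other models. For jumps of bounded length the question was settled by Bolthausen and Goldsheid \cite{bg}: under an ellipticity assumption, a recurrent walk in an i.i.d.\ environment is either a martingale or is localized on the scale $(\log t)^2$. Their potential is built from products of random matrices whose size is the maximal jump length. For unbounded jumps there is a zero--one law \cite{andjel} and a law of large numbers in a strongly transient regime \cite{cp}, but we know of no theorem on the speed in Sinai's regime.

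There are two relevant predictions in the physics literature. Fogedby \cite{fog1,fog2} considered L\'evy flights of index $s<2$ in a weak quenched random force field. By a renormalization expansion he predicted that the displacement is still of order $t^{1/s}$. Juh\'asz \cite{juhasz} considered the random transverse-field Ising chain, whose strong-disorder renormalization is analogous to that of Sinai's walk. He predicted that interactions decaying like $\exp(-\lambda k^\gamma)$ change the universality class when $\gamma<1/2$.

We add symmetric, spatially homogeneous long jumps to Sinai's walk and determine the speed for all polynomial and stretched-exponential tails. Up to lower-order factors, the answer in every case is that the distance reached by time $t$ is
\[
\max\big\{(\log t)^2,\ \text{length of the longest jump made by time $t$}\big\}.
\]
That the longest jump gives a lower bound is trivial. The main point is the upper bound: all the other jumps together do not help, although they cut through the barriers of the nearest-neighbour potential on every scale.

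Here is the idea of the proof. Let $F$ be the logarithm of the ratio of the rates at which the walk crosses $[0,N]$ in the two directions. A single jump can cross the interval, and this bounds $|F|$ from above. The crossings define a unit flow from $0$ to $N$. Suppose that this flow is carried by jumps of length about $m$. We show that each block of length $m$ then makes a definite contribution to the variance of $F$. For heavy tails the two bounds are compatible only if $m$ is close to $N$, and then the interval must contain a trap that is left only by a very long jump.

We now define the model. Fix $\delta\in(0,1/2)$. The environment $\omega=(p_x)_{x\in\Z}$ is an i.i.d.\ sequence under $\bbP$. We put $q_x=1-p_x$ and assume throughout that
\begin{equation}\label{env}
\delta\le p_0\le1-\delta,\qquad p_0\text{ and }q_0\text{ have the same law},\qquad \Var(p_0)>0 .
\end{equation}
Let $J:\Z\to[0,\infty)$ be symmetric and summable, with $J(0)=0$. Given $\omega$, let $(X_t)_{t\ge0}$ be the continuous-time chain with generator
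\[
\begin{split}
\LL f(x)={}&p_x[f(x+1)-f(x)]+q_x[f(x-1)-f(x)]\\
&+\sum_kJ(k)[f(x+k)-f(x)].
\end{split}
\]
We write $P_x,E_x$ for the quenched law and expectation started from $x$, and $\bbQ=\bbE P_0$ for the annealed law. Put
\[
M_t=\max_{r\le t}|X_r|,\qquad K(k)=\sum_{j\ge k}J(j),\qquad\Lambda=1+\sum_kJ(k).
\]
The total jump rate is the constant $\Lambda$. So our bounds on $M_t$ also hold for the jump chain, which is a discrete-time walk in an i.i.d.\ environment with unbounded jumps.

The symbols $c,C$ denote positive constants that depend only on $\delta$, $J$ and the law of $p_0$, and may change from line to line. We write $a\asymp a'$ if $ca'\le a\le Ca'$.

\section{Main results}

\subsection{Polynomial tails}

Our first assumption is that, for some $s>0$,
\begin{equation}\label{poly}
J(k)\asymp|k|^{-1-s}\qquad(k\ne0).
\end{equation}

\begin{theorem}\label{thmpoly}
Suppose that (\ref{poly}) holds. There is $C$ such that, for a.e.\ $\omega$, a.s.,
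\[
t^{1/s}(\log t)^{-C}\le M_t\le t^{1/s}(\log t)^{C}
\]
for all large $t$. Moreover $\log|X_t|/\log t\to1/s$ in $\bbQ$-probability.
\end{theorem}

\noindent\textbf{Remark.} For $s<2$ this confirms Fogedby's prediction in a one-dimensional lattice model, at any strength of disorder. The case $s>2$ is the more surprising one. Without the disorder the speed would be $t^{1/2}$, and without the long jumps it would be $(\log t)^2$. With both it is $t^{1/s}$, however weak either of them is.

\subsection{Stretched-exponential tails}

Our second assumption is that, for some $\lambda,\gamma>0$,
\begin{equation}\label{str}
J(k)\asymp\exp(-\lambda|k|^\gamma)\qquad(k\neq0).
\end{equation}

\begin{theorem}\label{thmstr}
Suppose that (\ref{str}) holds, and let $\beta=\max\{2,1/\gamma\}$.
\begin{itemize}
\item[(i)] There is $C$ such that, for a.e.\ $\omega$, a.s., for all large $t$,
\[
(\log\log t)^{-C}\le\frac{M_t}{(\log t)^\beta}\le(\log\log t)^C .
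\]
\item[(ii)] If $\gamma\ne1/2$, then $\log\big(M_t/(\log t)^\beta\big)$ is tight under $\bbQ$ as $t\to\infty$.
\end{itemize}
\end{theorem}

Thus every logarithmic speed $(\log t)^\beta$ with $\beta\ge2$ occurs in an i.i.d.\ environment. Sinai's exponent is lost exactly when $\gamma<1/2$. Above the threshold his whole theorem survives.

\begin{theorem}\label{thmloc}
Suppose that (\ref{str}) holds with $\gamma>1/2$. There are $\sigma\in(0,\infty)$ and functions $\chi_t$ of the environment such that $X_t/(\log t)^2-\chi_t\to0$ in $\bbQ$-probability, and $\sigma^2\chi_t$ converges in law to $\chi(W)$.
\end{theorem}

\subsection{Further remarks and open problems}

The proofs use two features of the model. The symmetry in (\ref{env}) keeps the walk critical. For an asymmetric law, there is no reason for the condition $\bbE\log(q_0/p_0)=0$ to remain critical after the perturbation. The homogeneity of $J$ makes the walk monotone in its starting point and in $\omega$. We do not treat asymmetric laws or random long-jump rates, so our results do not contain those of \cite{bg}.

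We have not optimized the logarithmic factors. It is open whether $M_t/t^{1/s}$ is tight under (\ref{poly}), and whether there is a true correction to $(\log t)^2$ at $\gamma=1/2$. It would also be interesting to find limit laws for $s>2$ and for $\gamma<1/2$.

\section{Preliminaries}

Throughout this section either (\ref{poly}) or (\ref{str}) holds.

\subsection{The walk on an interval}

Write $\omega\le\omega'$ if $p_x\le p'_x$ for all $x$. Couple two walks as follows. They make the same long jumps at the same times. Their nearest-neighbour steps are independent while they are apart, and use a common clock and a common uniform variable while they are together. If $\omega\le\omega'$ and $X_0\le X_0'$, then $X_t\le X_t'$ for all $t$. We call this \emph{monotonicity}.

The \emph{walk on $[x,y]$} is obtained by stopping at the endpoint each jump that would leave $[x,y]$. It is monotone too. Under the same coupling, a free walk that starts below the walk on $[x,y]$ stays below it until the latter hits $y$. The mirror statement also holds.

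Let $I=[0,N]$. Let $u(x)$ be the probability that the free walk from $x$ enters $[N,\infty)$ before $(-\infty,0]$. It is nondecreasing in $x$ and in $\omega$, and $\LL u=0$ on $(0,N)$. Set
\[
\alpha_+=\LL u(0),\qquad\alpha_-=-\LL u(N),\qquad F=\log(\alpha_+/\alpha_-).
\]
Thus $\alpha_+$ is the rate at which the walk on $I$ leaves $0$ on an excursion that reaches $N$, and $\alpha_-$ is its mirror image. The function $F$ is nondecreasing in $\omega$. The reflection that sends $x$ to $N-x$ and exchanges $p$ and $q$ preserves $\bbP$ and changes the sign of $F$. Hence $\bbE F=0$.

Let $\nu(x)$ be the mean time spent at $x$ by the walk on $I$ during a round trip from $0$ to $N$ and back. Then $\nu$ is an invariant measure, with $\nu(0)=1/\alpha_+$ and $\nu(N)=1/\alpha_-$. The mean duration of the round trip is
\[
T=\nu(I)=H+\widetilde H ,
\]
where $H$ is the mean time to go from $0$ to $N$. The mean return time $\widetilde H$ has the same law as $H$. For other intervals we write $F[x,y]$, $T[x,y]$, and so on.

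Since $K(N)\le\alpha_\pm\le\Lambda$,
\begin{equation}\label{apriori}
|F|\le\log(\Lambda/K(N)),\qquad T\ge e^{|F|}/\Lambda .
\end{equation}
By monotonicity $0$ is the worst starting point for reaching $N$. Making repeated trials of duration $t$ therefore gives, for the walk on $I$,
\begin{equation}\label{restart}
P_0(\text{hit $N$ by time $t$})\le t/H .
\end{equation}

Invariant measures, exit probabilities and mean exit times of a finite chain are ratios of sums over directed spanning forests \cite[Ch.~6, \S3]{fw}. Each term is a product of rates that contains at most one rate out of any given site. Hence changing one $p_x$ changes each of $\alpha_\pm$, $\nu(y)$ and $H$ by a bounded factor. McDiarmid's inequality \cite{mcd} now gives
\begin{equation}\label{conc}
\bbP\big(|Y-\bbE Y|\ge a\sqrt N\big)\le2e^{-ca^2}\qquad\text{for }Y=F\text{ and }Y=\log H .
\end{equation}

Let $\mathcal R(y,\ell)$ be the set of environments in which the walk from $y$ leaves $(y-\ell,y+\ell)$ to the right with probability at least $1/2$. This event is increasing, depends only on the sites of that interval, and has probability at least $1/2$ by symmetry. By Harris's inequality \cite{harris}, any $j$ such events occur together with probability at least $2^{-j}$. The mean exit time from $(y-\ell,y+\ell)$ is at most $1/K(2\ell)$, and also at most $H[y-\ell,y+\ell]$. Markov's inequality and monotonicity give the following fact.
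\begin{itemize}
\item[(R)] Suppose that $\mathcal R(y,\ell)$ occurs and that $t$ is four times one of these two bounds. From any site $x\ge y$, the walk enters $[y+\ell,\infty)$ by time $t$, before visiting $(-\infty,y-\ell]$, with probability at least $1/4$.
\end{itemize}

\begin{lemma}\label{lemuniv}
For all $N\ge1$ and $a\ge0$, $\bbP(\log T\ge a\sqrt N)\le Ce^{-ca^2}$.
\end{lemma}

\proof
Let $h(N)=\bbE\log H[0,N]$, which is nondecreasing in $N$. By (\ref{conc}) it suffices to prove $h(N)\le C\sqrt N$, and for this it suffices to prove $h(4\ell)\le h(2\ell)+C\sqrt\ell$.

Let $H^*$ be the largest of $H[0,2\ell]$, $H[\ell,3\ell]$ and $H[2\ell,4\ell]$. By (\ref{conc}), with probability at least $1/8$ we have $\log H^*\le h(2\ell)+C\sqrt\ell$ and both $\mathcal R(2\ell,\ell)$ and $\mathcal R(3\ell,\ell)$ occur. On this event, the walk on $[0,4\ell]$ enters $[2\ell,4\ell]$ by time $4H^*$ with probability at least $3/4$. By (R), it then reaches $4\ell$ within a further time $8H^*$ with probability at least $1/16$. So $H[0,4\ell]\le256H^*$ by (\ref{restart}). Since this happens with probability at least $1/8$, another application of (\ref{conc}) gives the claim.
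\qed

The next lemma reduces Theorems \ref{thmpoly} and \ref{thmstr} to lower bounds on $T$.

\begin{lemma}\label{lemconf}
(i) If $\bbP(T\ge\Theta)\ge\rho$, then for all $n\ge1$
\[
\bbQ\big(M_t\ge n(N+1)\big)\le2e^{-n\rho/2}+4t/\Theta .
\]
(ii) For all integers $\ell\ge1$ and all $t>1$,
\[
\bbQ(M_t<\ell)\le\min\big\{e^{-tK(2\ell)},\ t^{-1/2}+Ce^{-c(\log t)^2/\ell}\big\}.
\]
\end{lemma}

\proof
(i) By symmetry $\bbP(H\ge\Theta/2)\ge\rho/2$. So, except with probability $e^{-n\rho/2}$, one of the $n$ disjoint intervals $j(N+1)+I$, $0\le j<n$, has $H\ge\Theta/2$. Compare $X$ with the walk on that interval, started at its left end. By (\ref{restart}), $X$ reaches or passes the right end by time $t$ with probability at most $2t/\Theta$. The negative half-line is treated in the same way.

(ii) A jump of length at least $2\ell$ forces $M_t\ge\ell$, which gives the first bound. For the second, use $P_0(M_t<\ell)\le T[-\ell,\ell]/t$ and Lemma \ref{lemuniv}.
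\qed

\subsection{A flow identity}

A \emph{bond} is a point $b\in\Z+\half$. Set $g(b)=u(b+\half)-u(b-\half)$. Then $g\ge0$, $g$ vanishes outside $I$, and $\sum_bg(b)=1$. From now on, sums over sites $x$ and bonds $b$ are restricted to $I$. For an interval $B$ we write $\nu(B)$ and $g(B)$ for the sums over the sites and the bonds in $B$, respectively.

The rate at which the walk at $x$ jumps across $b$ is
\[
A(x,b)=K(|x-b|+\half)+p_x\mathbf 1\{b=x+\half\}+q_x\mathbf 1\{b=x-\half\}.
\]
A \emph{cut} is a point $\zeta\in(0,N)$ that is neither a site nor a bond. Let $\SSS(\zeta)$ be the set of pairs $(x,b)$ with $x$ and $b$ on opposite sides of $\zeta$. The \emph{length} of such a pair is $|x-b|$.

Primes will denote quantities computed in a second environment $\omega'$, and $\Delta=|F'-F|$.

\begin{lemma}\label{lemflow}
Suppose that $\omega\le\omega'$ or $\omega\ge\omega'$, and that the two environments agree at $0$ and $N$. Then, for every cut $\zeta$,
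\begin{equation}\label{flow}
e^{-\Delta}\le\sum_{(x,b)\in\SSS(\zeta)}\nu(x)A(x,b)g'(b)\le e^{\Delta},
\end{equation}
and
\begin{equation}\label{defect}
\sum_x\nu(x)\,|\LL(u'-u)(x)|\le2(e^\Delta-1).
\end{equation}
\end{lemma}

The roles of $\omega$ and $\omega'$ may be exchanged. For $\omega'=\omega$ the sum in (\ref{flow}) equals $1$: this is the unit flow mentioned in the introduction. A special case of (\ref{flow}) is
\begin{equation}\label{diag}
\nu(x)g'(x\pm\half)\le e^\Delta/\delta .
\end{equation}

\proof
We have $\LL u'(x)=\sum_b\operatorname{sgn}(b-x)A(x,b)g'(b)$. The stationary flux across each bond vanishes, so $\sum_x\operatorname{sgn}(b-x)\nu(x)A(x,b)=0$. Multiply the first identity by $\nu(x)$ and sum over $x<\zeta$. Multiply the second by $g'(b)$, sum over $b<\zeta$, and subtract. This shows that the sum in (\ref{flow}) equals
\[
\Phi(\zeta)=\sum_{x<\zeta}\nu(x)\LL u'(x).
\]
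For $0<x<N$ we have
\begin{equation}\label{Lu}
\LL u'(x)=(p_x-p_x')\big(g'(x-\half)+g'(x+\half)\big),
\end{equation}
which has a constant sign. Also $\sum_x\nu(x)\LL u'(x)=0$. So $\Phi$ moves monotonically from $a_+=\alpha_+'/\alpha_+$ to $a_-=\alpha'_-/\alpha_-$. By monotonicity $1$ lies between $a_+$ and $a_-$, and the ratio of the larger to the smaller is $e^\Delta$. This proves (\ref{flow}).

The left side of (\ref{defect}) equals $|a_+-1|+|a_+-a_-|+|a_--1|=2|a_+-a_-|$, which is at most $2(e^\Delta-1)$.
\qed

\begin{lemma}\label{lemharnack}
For sites $x,y$ and bonds $b,b_0$ in $I$,
\[
\nu(y)\ge cJ(x-y)\nu(x),\qquad g(b_0)\ge cJ(b-b_0)g(b).
\]
In particular $g>0$ on $I$.
\end{lemma}

\proof
The first bound follows from the invariance of $\nu$. For the second, let $b_0=x+\half$. Then $\LL u(x+1)-\LL u(x)\le0$, and this difference equals
\[
\begin{split}
&p_{x+1}g(b_0+1)+q_xg(b_0-1)-(p_x+q_{x+1})g(b_0)\\
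&\qquad+\sum_kJ(k)\big(g(b_0+k)-g(b_0)\big).
\end{split}
\]
Hence $(1+\Lambda)g(b_0)\ge\sum_kJ(k)g(b_0+k)$.
\qed

\subsection{Lower bounds on the variance}

A \emph{test} on a set of sites $B\subset(0,N)$ is an increasing or decreasing event determined by $(p_x)_{x\in B}$. A \emph{modification} of $\omega$ by the test is any $\omega'$ in that event which agrees with $\omega$ outside $B$, with $\omega'\ge\omega$ if the test is increasing and $\omega'\le\omega$ if it is decreasing. We say that the test \emph{gains $\eta$ at $\omega$} if $\Delta\ge\eta$ for every modification.

Write $B(z,m)=[z-m,z+m]$ and $Z=\Z\cap[N/4,3N/4]$. The next lemma is a projection bound of a type familiar from first-passage percolation; compare \cite{np}.

\begin{lemma}\label{lemvar}
Let $1\le m\le N/32$. For each $z\in Z$, suppose that we have an event $\mathcal E_z$ and a deterministic list of at most $n$ tests on subsets of $B(z,5m)$, each of probability at least $\rho$. Suppose that at every $\omega\in\mathcal E_z$ one of these tests gains $\eta$. If $f$ is the average of $\bbP(\mathcal E_z)$ over $z\in Z$, then
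\[
\Var F\ge c\rho\Big(\frac{\eta f}{n}\Big)^2\frac Nm .
\]
\end{lemma}

\proof
Let $\mathcal C$ be a test. By Harris's inequality and Strassen's theorem \cite{strassen}, we can couple $\omega\sim\bbP$ with $\omega'\sim\bbP(\,\cdot\mid\mathcal C)$ so that $\omega'$ is a modification of $\omega$. Since $F$ is monotone, $|\bbE[F\mid\mathcal C]|=\bbE\Delta$. Summing over the list for $z$, we find a test with $|\bbE[F\mid\mathcal C]|\ge\eta\,\bbP(\mathcal E_z)/n$.

Let $F_z$ be the conditional expectation of $F$ given the environment in $B(z,5m)$. By the Cauchy--Schwarz inequality, $\bbE F_z^2\ge\rho(\eta\,\bbP(\mathcal E_z)/n)^2$. Split $Z$ into $10m+1$ residue classes. Within a class the blocks are disjoint, so the $F_z$ are orthogonal projections of $F$ on orthogonal subspaces, and $\sum\bbE F_z^2\le\Var F$. Sum over the classes and use Jensen's inequality.
\qed

By (\ref{env}) there is $\eps_0>0$ such that the events $\{p_z\ge\half+\eps_0\}$ and $\{p_z\le\half-\eps_0\}$ have positive probability. We call them the \emph{one-site tests} at $z$.

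\begin{lemma}\label{lemone}
At every $\omega$, a one-site test at $z$ gains $c\,\nu(z)g(z+\half)$.
\end{lemma}

\proof
One of the two tests forces $|p_z'-p_z|\ge\eps_0$. By (\ref{defect}) and (\ref{Lu}), with the environments exchanged, $\eps_0\nu'(z)g(z+\half)\le2(e^\Delta-1)$. Only one site has changed, so $\nu'(z)\ge c\nu(z)$ and $\Delta\le C$.
\qed

\section{Proofs of main results}

In this section $N$ is large, and $m$ is always a power of two.

\subsection{Proof of Theorem \ref{thmstr}}

Assume (\ref{str}). Then $J(k)\le K(k)\le CkJ(k)$ for $k\ge1$. Let $b_0$ be a bond and let $(x,b)\in\SSS(b_0+\frac14)$. If $b\ne b_0$, then $A(x,b)\le K(|b-b_0|)$. So Lemma \ref{lemharnack} gives
\begin{equation}\label{Ag}
A(x,b)g(b)\le C(1+|b-b_0|)\,g(b_0),
\end{equation}
and the same holds with $A'$ in place of $A$.

Let $\Omega(z,D)$ be the oscillation of $\log g$ over the bonds of $I\cap B(z,D)$. Inserting (\ref{Ag}) in the unit flow gives $1\le CN^2Tg(b_0)$ for every $b_0$. Since $g\le1$, we obtain
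\begin{equation}\label{osc}
\log T\ge\Omega(z,D)-C\log N\qquad\text{for all }z,D.
\end{equation}

Put $\theta=8^{-\gamma}\lambda/4$. Fix a power of two $n$ with $\lambda(2/n)^\gamma\le\theta/8$, and then a sufficiently large power of two $m_0\ge n$. For $z\in Z$, let $m(z)$ be the largest $m>m_0$ such that $\Omega(z,m)>\theta m^\gamma$. If there is none, let $m(z)=m_0$. Then
\begin{equation}\label{calm}
\Omega(z,D)\le\theta(2D)^\gamma\qquad\text{for all }D\ge m(z).
\end{equation}

\begin{lemma}\label{lemgainstr}
Let $z\in Z$ and $m_0\le m\le N/32$. There are two tests on subsets of $B(z,5m)$, each of probability at least $c$, such that whenever $m(z)=m$ one of them gains $cm^\gamma$.
\end{lemma}

\proof
Suppose that $m(z)=m$. Let $\omega'$ be either $\omega$ itself or a modification of it with $\Delta\le\theta m^\gamma/8$.

\emph{Step 1: long pairs carry little flow.} Let $\zeta$ be a cut with $|\zeta-z|\le3m$, and let $(x,b)\in\SSS(\zeta)$ have length $D\ge m$. Let $b_x$ be the bond next to $x$ on the side of $b$. Both $b$ and $b_x$ lie in $B(z,4D)$, so $g(b)\le e^{\lambda D^\gamma/4}g(b_x)$ by (\ref{calm}). Also $\nu'(x)g(b_x)\le e^\Delta/\delta$ by (\ref{diag}). Hence
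\[
\nu'(x)A'(x,b)g(b)\le Ce^\Delta De^{-3\lambda D^\gamma/4}.
\]
There are at most $CD$ pairs of length $D$ in $\SSS(\zeta)$. For $m_0$ large, the pairs of length at least $m$ therefore contribute at most $e^{\Delta-\lambda m^\gamma/2}\le e^{-\Delta}/2$. By (\ref{flow}),
\begin{equation}\label{short}
\sum_{(x,b)\in\SSS(\zeta),\ |x-b|<m}\nu'(x)A'(x,b)g(b)\ge e^{-\Delta}/2 .
\end{equation}

\emph{Step 2: the case $m=m_0$.} Take $\omega'=\omega$ and $\zeta=z+\frac14$ in (\ref{short}). Some pair within distance $m_0$ of $\zeta$ has $\nu(x)g(b)\ge c$. By Lemma \ref{lemharnack}, $\nu(z)g(z+\half)\ge c$. Now apply Lemma \ref{lemone}.

\emph{Step 3: the case $m>m_0$.} Put $\ell=m/n$. The two tests are
\[
\mathcal C=\bigcap_{0\le i<7n}\mathcal R(z-4m+i\ell,\ell)
\]
and its reflection about $z$, both regarded as tests on $B(z,5m)$. They have probability at least $2^{-7n}$.

Two bonds of $B(z,m)$ have values of $\log g$ that differ by more than $\theta m^\gamma$. Compare both with the bond $z+3m-\half$. This gives bonds $b_0,b_1$ in $B(z,3m)$ such that
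\[
|b_1-b_0|\ge2m,\qquad g(b_1)\ge e^{\theta m^\gamma/2}g(b_0).
\]
By reflection we may assume that $b_0<b_1$. We claim that $\mathcal C$ gains $\theta m^\gamma/8$. Suppose, to the contrary, that a modification $\omega'$ has $\Delta\le\theta m^\gamma/8$.

Let $z-4m\le x<b_1$. By (R), in $\omega'$ the walk on $I$ started at $x$ crosses $b_1$ by time $t_0=28n/K(2\ell)$ with probability at least $4^{-7n}$. Now start this walk from the invariant measure $\nu'$. The mean number of rightward crossings of $b_1$ by time $t_0$ is $t_0\sum_{y<b_1}\nu'(y)A'(y,b_1)$. By (\ref{flow}) this is at most $t_0e^\Delta/g(b_1)$. Therefore
\[
\nu'(x)\le4^{7n}t_0\,\frac{e^\Delta}{g(b_1)}\le\frac{Ce^{\Delta+\theta m^\gamma/8}}{g(b_1)},
\]
where $C$ depends on $n$ but not on $m_0$.

This bound applies to every pair in (\ref{short}) for the cut $\zeta=b_0+\frac14$. There are at most $Cm^2$ such pairs, so (\ref{Ag}) gives
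\[
e^{-\Delta}\le Cm^3e^{\Delta+\theta m^\gamma/8}\,\frac{g(b_0)}{g(b_1)}\le Cm^3e^{\Delta-3\theta m^\gamma/8}.
\]
For $m_0$ large this contradicts $\Delta\le\theta m^\gamma/8$.
\qed

\begin{proposition}\label{propstr}
Under (\ref{str}), the following hold for all large $N$.
\begin{itemize}
\item[(i)] If $\gamma<1/2$, then $\bbP(\log T\ge cN^\gamma)\ge1/2$.
\item[(ii)] If $\gamma>1/2$, then $\Var F\ge cN$ and $\bbP(\log T\ge c\sqrt N)\ge c$.
\item[(iii)] If $\gamma=1/2$, then $\bbP(\log T\ge c\sqrt N/\log N)\ge c(\log N)^{-4}$.
\end{itemize}
\end{proposition}

\proof
Let $f_m$ be the average of $\bbP(m(z)=m)$ over $z\in Z$. Lemmas \ref{lemvar} and \ref{lemgainstr} give
\begin{equation}\label{fm}
f_m\le Cm^{1/2-\gamma}(\Var F/N)^{1/2}\qquad(m_0\le m\le N/32).
\end{equation}
Fix $\eps\le1/32$, and suppose that
\begin{equation}\label{alt}
\sum_{m\le\eps N}f_m\le1/2 .
\end{equation}
Then $\bbP(m(z)>\eps N)\ge1/2$ for some $z$. By (\ref{osc}), it follows that $\log T\ge\theta(\eps N)^\gamma/2$ with probability at least $1/2$.

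If $\gamma<1/2$, then $\Var F\le CN^{2\gamma}$ by (\ref{apriori}). By (\ref{fm}) the sum in (\ref{alt}) is at most $C\eps^{1/2-\gamma}$. A small $\eps$ gives (i).

If $\gamma>1/2$, then Lemma \ref{lemuniv} shows that (\ref{alt}) fails for $\eps=1/32$. Summing (\ref{fm}) gives $\Var F\ge cN$. If $\gamma=1/2$, then either (\ref{alt}) holds and we are done, or summing (\ref{fm}) gives $\Var F\ge cN/(\log N)^2$. In both cases $\bbE F^4\le CN^2$ by (\ref{conc}), so the Paley--Zygmund inequality gives
\[
\bbP\big(F^2\ge\half\Var F\big)\ge c(\Var F/N)^2 .
\]
Now use the lower bound on $T$ in (\ref{apriori}).
\qed

\noindent\textbf{Proof of Theorem \ref{thmstr}.}
Let $\gamma\ne1/2$ and take $N=\lceil C(\log t)^\beta\rceil$. By Proposition \ref{propstr}, Lemma \ref{lemconf}(i) applies with $\Theta=t^2$ and $\rho=c$. Hence, for all $j\ge1$,
\[
\bbQ\big(M_t\ge Cj(\log t)^\beta\big)\le2e^{-cj}+4/t .
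\]
Lemma \ref{lemconf}(ii) bounds the lower tail; we use its first bound if $\gamma<1/2$ and its second if $\gamma>1/2$. This proves (ii).

For (i), take $j=\lceil C\log\log t\rceil$ above. If $\gamma=1/2$, take instead $N=\lceil C(\log t\log\log t)^2\rceil$ and use $\lceil C(\log\log t)^5\rceil$ intervals in Lemma \ref{lemconf}(i). In Lemma \ref{lemconf}(ii), take $\ell=\lceil(\log t)^\beta(\log\log t)^{-2}\rceil$. All the resulting probabilities are summable along $t=2^k$. The Borel--Cantelli lemma and the monotonicity of $M_t$ in $t$ finish the proof.
\qed

\subsection{Proof of Theorem \ref{thmpoly}}

Assume (\ref{poly}), so that $K(k)\asymp k^{-s}$. Under the hypotheses of Lemma \ref{lemflow}, every interval $B$ of length at most $D$, where $D\ge1$, satisfies
\begin{equation}\label{block}
\nu(B)g'(B)\le Ce^\Delta D^s .
\end{equation}
To see this, choose a median bond $b^*$ for $g'$ on $B$. Pair the sites of $B$ to the left of $b^*$ with the bonds $b\ge b^*$ of $B$, and the sites to the right with the bonds $b\le b^*$. Then apply (\ref{flow}) at the cuts $b^*\mp\frac14$, using $A\ge K(\lceil D\rceil+1)$.

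Define
\[
U(z,m)=m^{-s}\,\nu(B(z,m))\,g(B(z,m)).
\]
Group the pairs in the unit flow across $z+\frac14$ according to $m/4\le|x-b|<m/2$. This gives $1\le C\sum_{2\le m\le4N}U(z,m)$. The sum has $O(\log N)$ terms. So for a suitable $c_1>0$ and every site $z<N$,
\begin{equation}\label{pigeon}
U(z,m)\ge w:=c_1/\log N\qquad\text{for some }m\in[2,4N].
\end{equation}

For $s>2$ we shall show that (\ref{pigeon}) forces $u$ to be far from linear near $z$, and that a test can change this shape. The next lemma converts a change of shape into a change of $F$. Its proof uses the splitting device of Nummelin \cite{nummelin}.

\begin{lemma}\label{lempoin}
Let $\widehat B=B(z,5m)\subset(0,N)$, and let $\mu$ be the uniform distribution on its sites. For any function $\phi$ on $\Z$ that is constant on $(-\infty,0]$ and on $[N,\infty)$,
\[
\mu\big(|\phi-\mu(\phi)|\big)\le\frac{Cm^s}{\nu(\widehat B)}\sum_x\nu(x)|\LL\phi(x)| .
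\]
\end{lemma}

\proof
Work with the walk on $I$, whose generator agrees with $\LL$ on such functions. For some $\varrho\ge cm^{-s}$, its generator can be written as
\[
\LL\phi=\LL_0\phi+\varrho\mathbf 1_{\widehat B}\,(\mu(\phi)-\phi),
\]
where $\LL_0$ is an irreducible generator. The matrix $G=(\varrho\mathbf 1_{\widehat B}-\LL_0)^{-1}$ is nonnegative. The invariance of $\nu$ reads $\nu=\varrho\,\nu(\widehat B)\,\mu G$. If $\mu(\phi)=0$, then $\phi=-G\LL\phi$. Hence $\mu(|\phi|)\le\mu G|\LL\phi|=\nu(|\LL\phi|)/(\varrho\,\nu(\widehat B))$.
\qed

\begin{lemma}\label{lemgainpoly}
Let $s>2$, $z\in Z$ and $m\le N/32$. There are at most $w^{-C}$ tests on subsets of $B(z,5m)$, each of probability at least $c$, such that whenever $U(z,m)\ge w$ one of them gains $w^C$.
\end{lemma}

\proof
Write $B=B(z,m)$ and $\widehat B=B(z,5m)$. Put
\[
a_1=\frac2{s-2},\qquad a_2=\frac{2+sa_1}{s-2},\qquad a_3=2a_2+2 .
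\]
If $m<w^{-a_3}$, then Lemma \ref{lemharnack} gives $\nu(z)g(z+\half)\ge cm^{-4-2s}\nu(B)g(B)\ge w^C$, and Lemma \ref{lemone} applies. So assume that $m\ge w^{-a_3}$, and define the positive integers
\[
r=\lfloor w^{a_1}m\rfloor,\qquad\ell=\lfloor w^{a_2}m\rfloor,\qquad h=\lfloor w^{a_3}m\rfloor .
\]
For large $N$ we have $3h\le\ell$, $2\ell\le r$ and $2r\le m$. The exponents were chosen so that
\begin{equation}\label{params}
(r/m)^{s-2}\le w^2,\qquad(\ell/r)^s+h/m\le Cw^2(\ell/m)^2 .
\end{equation}

\emph{Step 1: the tests.} Let $y\in(z+h\Z)\cap B(z,4m)$. Let $\tau$ be the exit time from $(y-\ell,y+\ell)$, and let $Y$ be $X_\tau-y$ truncated to $[-r,r]$. Let $\mathcal D_y$ be the set of environments on $(y-\ell,y+\ell)$, with values in $[\delta,1-\delta]$, for which $E_yY\ge0$. By symmetry $\bbP(\mathcal D_y)\ge1/2$.

The set $\mathcal D_y$ need not be increasing. We therefore use the increasing event $\mathcal C_y$ that the environment dominates some element of $\mathcal D_y$. It is measurable because $\mathcal D_y$ is compact. Our list consists of the $\mathcal C_y$ and their reflections about $z$. It has at most $Cm/h\le w^{-C}$ members.

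\emph{Step 2: touching $u$ from below by a parabola.} Suppose that $U(z,m)\ge w$, and put $v=m^{-s}\nu(B)\,u$. Then $v(z+m)-v(z-m)\ge w$. Choose a site $x_0\in B$ with $\nu(B(x_0,r))\ge c(r/m)\nu(B)$. By (\ref{block}),
\begin{equation}\label{flat}
v(x_0+2r)-v(x_0-2r)\le C(r/m)^{s-1}\le Cw^2r/m .
\end{equation}
By reflection we may assume that $v(z+m)-v(x_0)\ge w/2$. Put $\kappa=w/24$ and
\[
\psi(k)=v(x_0+k)-v(x_0)-\kappa\Big(\frac km+\frac{k^2}{m^2}\Big),\qquad-2r\le k\le3m .
\]
By (\ref{flat}) we have $\psi(r)\le-\kappa r/(2m)$, while $\psi\ge-Cw^2r/m$ on $[-2r,0]$. Also $\psi\ge w/2-12\kappa=0$ on $[2m,3m]$. So $\psi$ attains its minimum at some $k^*\in(0,2m)$. With $y^*=x_0+k^*$ and $\xi=\kappa(1+2k^*/m)\in(0,1)$, this gives
\begin{equation}\label{touch}
v(y^*+j)-v(y^*)\ge\xi\frac jm+\kappa\frac{j^2}{m^2}\qquad(|j|\le2r).
\end{equation}

\emph{Step 3: the shape survives a modification with small $\Delta$.} Choose $y\in z+h\Z$ with $y^*-2h<y\le y^*-h$. Let $\omega'$ be a modification of $\omega$ by $\mathcal C_y$. We must show that $\Delta\ge w^C$, so we may assume $\Delta\le1$. Put $v'=m^{-s}\nu(B)\,u'$, with the same normalizing factor as for $v$.

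By Lemma \ref{lempoin} and (\ref{defect}), there is a number $d$ such that
\[
\sum_{x\in\widehat B}|v'(x)-v(x)-d|\le C\Delta m .
\]
Both $v$ and $v'$ are nondecreasing. Averaging over $h$ consecutive sites therefore gives, for $|k|\le r$,
\[
\begin{split}
v'(y)&\le v(y^*)+d+C\Delta m/h,\\
v'(y+k)&\ge v(y^*+k-3h)+d-C\Delta m/h .
\end{split}
\]
Together with (\ref{touch}), these imply
\begin{equation}\label{touch2}
v'(y+k)-v'(y)\ge\xi\frac km+\kappa\frac{k^2}{m^2}-\frac{6h}m-\frac{C\Delta m}h\qquad(|k|\le r).
\end{equation}

\emph{Step 4: optional stopping.} Choose $\omega''\in\mathcal D_y$ with $\omega''\le\omega'$ on $(y-\ell,y+\ell)$. By (\ref{Lu}), $v'$ is superharmonic for $\omega''$ on this interval. So $E''_y[v'(X_\tau)]\le v'(y)$.

We have $v'(X_\tau)\ge v'(y+Y)$ unless $X_\tau<y-r$. To control that case, let $b<y-r$. From any site of $(y-\ell,y+\ell)$, the rate of jumps across $b$ is at most $C(y-b)^{-s}$. Since $E''_y\tau\le C\ell^s$,
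\[
E''_y\big[(v'(y-r)-v'(X_\tau))^+\big]\le C\ell^sm^{-s}\nu(B)\sum_{b<y-r}(y-b)^{-s}g'(b).
\]
By (\ref{block}), the bonds of $\widehat B$ contribute at most $C(\ell/r)^s$ to the right side. For $b<z-5m$ we have $(y-b)^{-s}\le CA(x,b)$ for every $x\in B$. So by (\ref{flow}) these bonds contribute at most $C(\ell/m)^s$.

Now apply (\ref{touch2}) with $k=Y$. Since $E''_yY\ge0$ and $|Y|\ge\ell$, we obtain
\[
0\ge\kappa\frac{\ell^2}{m^2}-\frac{6h}m-\frac{C\Delta m}h-C\Big(\frac\ell r\Big)^s .
\]
By (\ref{params}), for large $N$ this gives $\Delta\ge cw(\ell/m)^2h/m\ge w^C$.
\qed

\begin{proposition}\label{proppoly}
Under (\ref{poly}), for all large $N$,
\[
\bbP\big(T\ge N^s(\log N)^{-C}\big)\ge c/\log N .
\]
\end{proposition}

\proof
First let $s\le2$, and fix any environment. Some $m$ satisfies (\ref{pigeon}) for at least $cN/\log N$ sites $z$. Among the corresponding blocks $B(z,m)$, choose $j$ disjoint ones $B_1,\dots,B_j$, where $j\ge\max\{1,cN/(m\log N)\}$. By the Cauchy--Schwarz inequality,
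\[
T=\nu(I)g(I)\ge\Big(\sum_i\sqrt{\nu(B_i)g(B_i)}\Big)^2\ge wm^sj^2\ge w(mj)^s ,
\]
and the last expression is at least $N^s(\log N)^{-C}$.

Now let $s>2$. By (\ref{pigeon}) there is a deterministic $m$ for which the average of $\bbP(U(z,m)\ge w)$ over $z\in Z$ is at least $c/\log N$. If $m\le N/32$, then Lemmas \ref{lemvar} and \ref{lemgainpoly} give $\Var F\ge(N/m)(\log N)^{-C}$. But $\Var F\le C(\log N)^2$ by (\ref{apriori}). So in every case $m\ge N(\log N)^{-C}$. Finally, $T\ge wm^s$ on each event $\{U(z,m)\ge w\}$, and one of these events has probability at least $c/\log N$.
\qed

\noindent\textbf{Proof of Theorem \ref{thmpoly}.}
Take $N=\lceil t^{1/s}(\log t)^{C}\rceil$ with $C$ large. By Proposition \ref{proppoly}, Lemma \ref{lemconf}(i) applies with $\Theta=t(\log t)^2$ and $\rho=c/\log t$. Use it with $\lceil(\log t)^2\rceil$ intervals, and use Lemma \ref{lemconf}(ii) with $\ell=\lceil t^{1/s}/\log t\rceil$. The resulting probabilities are summable along $t=2^k$, which proves the almost sure bounds.

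It remains to bound $|X_t|$ from below. At any time, the rate at which the walk arrives at a given site by a jump of length at least $k\geq2$ is at most $Ck^{-1-s}$. By stationarity of the environment, $\bbE\sum_{y\in\Z}P_y(|X_r|\le\ell)=2\ell+1$ for every $r$ and every integer $\ell\ge1$. A union bound over such jumps gives
\[
\bbQ(|X_t|\le\ell)\le e^{-tK(k)}+Ctk^{-1-s}\ell .
\]
With $k=\lceil t^{1/s}/\log t\rceil$ and $\ell=\lceil t^{1/s}(\log t)^{-2-s}\rceil$, the right side tends to $0$.
\qed

\subsection{Proof of Theorem \ref{thmloc}}\label{secloc}

Assume (\ref{str}) with $\gamma>1/2$. We show that $F$ is almost additive, so that it can play the role of the potential. Let $\mathcal G_R$ be the event that
\[
\log T[x,y]\le\sqrt{y-x}\,\log R\qquad\text{for all }-R\le x<y\le R .
\]
By Lemma \ref{lemuniv}, $\bbP(\mathcal G_R^c)$ decays faster than any power of $R$. We write $O^*$ for a quantity bounded in absolute value by $(\log R)^C$.

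\begin{lemma}\label{lemadd}
Suppose that $\mathcal G_R$ occurs. Let $\pi$ be the stationary distribution of the walk on a subinterval of $[-R,R]$, and let $x<y$ be sites of that subinterval. Then
\[
\log\big(\pi(y)/\pi(x)\big)=F[x,y]+O^* .
\]
\end{lemma}

\proof
Let $u$ and $\alpha_\pm$ refer to $[x,y]$, and let $Q(i,j)$ be the jump rate of the free walk from $i$ to $j$. We have $\pi(\LL u)=0$, and $\LL u\ge0$ to the left of $y$. Therefore
\begin{equation}\label{balance}
\pi(x)\alpha_+\le\sum_{i\ge y}\pi(i)\sum_{j<y}Q(i,j)(1-u(j)),
\end{equation}
where $j$ ranges over $\Z$. We bound the two factors $1-u(j)$ and $\pi(i)$.

For $x\le j<y$, the strong Markov property and monotonicity give $\alpha_-\ge\alpha_-[j,y]\,(1-u(j))$. Hence, for all $j<y$,
\[
1-u(j)\le\alpha_-\,T[j\vee x,y].
\]
Next let $i>y$. The stationary rate of jumps from $(y,i]$ across the bond $y+\half$ is at least $\pi(i)\alpha_-[y,i]$. Since $K(k)\le CkJ(k)$, a fraction at least $c/(i-y)$ of these jumps land at $y$. The total rate of arrivals at $y$ is at most $\Lambda\pi(y)$. Hence
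\[
\pi(i)\le C(i-y)\,T[y,i]\,\pi(y).
\]
Insert both bounds in (\ref{balance}) and group the terms by $D=i-j$. We get
\[
\frac{\pi(x)\alpha_+}{\pi(y)\alpha_-}\le C\sum_{D\ge1}D^2\exp\big(-\lambda D^\gamma+2\sqrt D\log R\big)\le e^{(\log R)^C},
\]
because $\gamma>1/2$. Reflection gives the opposite bound.
\qed

Define $V(0)=0$, $V(x)=-F[0,x]$ for $x>0$, and $V(x)=F[x,0]$ for $x<0$. On $\mathcal G_R$, Lemma \ref{lemadd} shows that within $[-R,R]$
\begin{equation}\label{pot}
F[x,y]=V(x)-V(y)+O^*,\qquad\pi(y)/\pi(x)=e^{V(x)-V(y)+O^*}.
\end{equation}
For the walk on $[x,y]$ we have $\nu(x)=1/\alpha_+[x,y]$. So (\ref{diag}) and (\ref{pot}) give $g(j+\half)\le\alpha_+[x,y]\,e^{V(j)-V(x)+O^*}$. Summing over $i\le j<y$, we find that the function $u$ of $[x,y]$ satisfies
\begin{equation}\label{exit}
1-u(i)\le\alpha_+[x,y]\exp\Big(\max_{[i,y]}V-V(x)+O^*\Big)\qquad(x\le i<y).
\end{equation}
For $i=x$ the left side equals $1$, and we get a lower bound on $\alpha_+[x,y]$.

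\begin{lemma}\label{lemclt}
There is $\sigma\in(0,\infty)$ such that $R^{-1/2}V(\lfloor R\,\cdot\rfloor)$ converges in law, locally uniformly, to $\sigma W$.
\end{lemma}

\proof
The variables $F_j=F[jn,(j+1)n-1]$, $j\in\Z$, are i.i.d.\ and centred. Let $\sigma_n$ be their standard deviation. Use (\ref{pot}) on $\mathcal G_{2n}$ and (\ref{apriori}) on its complement. This gives $|\sigma_{2n}-\sqrt2\,\sigma_n|\le(\log n)^C$ for large $n$. So $\sigma_n/\sqrt n$ converges along powers of two to a finite limit $\sigma$. The limit is positive by Proposition \ref{propstr}(ii).

By rescaling, it suffices to prove convergence on $[-1,1]$. Take a power of two $n\asymp R^{3/4}$. On $\mathcal G_R$, (\ref{apriori}) gives $|F[x,y]|\le C\sqrt{y-x}\log R$. So by (\ref{pot}), uniformly on $[-R,R]$, $V$ differs from the two-sided partial sum process of the $-F_j$ by at most
\[
(R/n+\sqrt n)(\log R)^C=o(\sqrt R).
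\]
Since $\bbE F_j^4\le Cn^2$ by (\ref{conc}), the invariance principle for triangular arrays applies.
\qed

We recall the valley of depth $1$ of a two-sided Brownian path $\mathsf w=\sigma W$; see \cite{kesten,nevp}. Almost surely there are points $\chi_-<\chi<\chi_+$, with $\chi_-<0<\chi_+$ and $\chi\ne0$, that have the following properties.
\begin{itemize}
\item On $[\chi_-,\chi]$, the path has its unique maximum at $\chi_-$ and its unique minimum at $\chi$, and $\mathsf w(\chi_-)-\mathsf w(\chi)>1$.
\item We have $\max\{\mathsf w(y)-\mathsf w(x):\chi_-\le x\le y\le\chi\}<1$.
\item The mirror images of these statements hold on $[\chi,\chi_+]$.
\end{itemize}
This defines $\chi=\chi(\mathsf w)$. By scaling, $\chi(\sigma W)$ has the law of $\sigma^{-2}\chi(W)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thmloc}.}
Fix a sequence $t\to\infty$ and put $R=\lceil(\log t)^3\rceil$, so that $O^*=o(\log t)$. By Lemma \ref{lemclt} and Skorokhod's representation, we can realize an environment for each $t$ so that, almost surely, $\mathcal G_R$ occurs for all large $t$ and
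\[
V(\lfloor(\log t)^2\,\cdot\rfloor)/\log t\to\mathsf w\quad\text{locally uniformly}.
\]
Let $x_-,x_*,x_+$ be the integer parts of $(\log t)^2$ times $\chi_-,\chi,\chi_+$. By symmetry, assume $\chi>0$. Below, $\epsilon>0$ depends on $\mathsf w$, and $t$ is large.

The mean time spent at $x$ before leaving $(x_-,x_*)$ is at most $1/\alpha_+[x,x_*]$. By (\ref{exit}) and the second property of the valley, the mean exit time from $(x_-,x_*)$ is therefore at most $t^{1-\epsilon}$. By (\ref{exit}) with $i=0$ and the first property, the walk from $0$ exits to the left with probability at most $t^{-\epsilon}$. So the hitting time $\tau$ of $[x_*,\infty)$ satisfies $P_0(\tau\le t)\to1$.

At time $\tau$, start the walk on $[x_-,x_*]$ from its stationary distribution $\pi$, and couple it with $X$. It stays below $X$ until it hits $x_-$. Hence, for every $\eta>0$,
\[
\begin{split}
P_0\big(X_t<x_*-\eta(\log t)^2\big)\le{}&P_0(\tau>t)+(1+\Lambda t)\pi(x_-)\\
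&+\pi\big\{x:x<x_*-\eta(\log t)^2\big\}.
\end{split}
\]
The last two terms tend to $0$ by (\ref{pot}) and the first property of the valley. Similarly, from time $0$, $X$ stays below the stationary walk on $[x_*,x_+]$ until that walk hits $x_+$. This gives $P_0(X_t>x_*+\eta(\log t)^2)\to0$.

Thus the quenched law of $X_t/(\log t)^2$ concentrates at $\chi(\sigma W)$. The theorem follows on taking $\chi_t$ to be the smallest median of that quenched law.
\qed

\begin{thebibliography}{99}

\bibitem{andjel} E.D. Andjel, A zero or one law for one dimensional random walks in random environments, {\em Ann. Probab.} {\bf 16} (1988) 722--729.

\bibitem{bg} E. Bolthausen and I. Goldsheid, Lingering random walks in random environment on a strip, {\em Comm. Math. Phys.} {\bf 278} (2008) 253--288.

\bibitem{cp} F. Comets and S. Popov, Ballistic regime for random walks in random environment with unbounded jumps and Knudsen billiards, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48} (2012) 721--744.

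\bibitem{fog1} H.C. Fogedby, L\'evy flights in random environments, {\em Phys. Rev. Lett.} {\bf 73} (1994) 2517--2520.

\bibitem{fog2} H.C. Fogedby, L\'evy flights in quenched random force fields, {\em Phys. Rev. E} {\bf 58} (1998) 1690--1712.

\bibitem{fw} M.I. Freidlin and A.D. Wentzell, {\em Random Perturbations of Dynamical Systems}, 2nd ed., Springer, 1998.

\bibitem{gps} C. Gallesco, S. Popov and G.M. Sch\"utz, Localization for a random walk in slowly decreasing random potential, {\em J. Stat. Phys.} {\bf 150} (2013) 285--298.

\bibitem{golosov} A.O. Golosov, On limiting distributions for a random walk in a critical one-dimensional random environment, {\em Russian Math. Surveys} {\bf 41} (1986) 199--200.

\bibitem{harris} T.E. Harris, A lower bound for the critical probability in a certain percolation process, {\em Proc. Cambridge Philos. Soc.} {\bf 56} (1960) 13--20.

\bibitem{hmw} O. Hryniv, M.V. Menshikov and A.R. Wade, Random walk in mixed random environment without uniform ellipticity, arXiv:1211.2987.

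\bibitem{juhasz} R. Juh\'asz, Infinite-disorder critical points of models with stretched exponential interactions, arXiv:1406.3200.

\bibitem{kesten} H. Kesten, The limit distribution of Sinai's random walk in random environment, {\em Physica A} {\bf 138} (1986) 299--309.

\bibitem{mrs} A. Matzavinos, A. Roitershtein and Y. Seol, Random walks in a sparse random environment, arXiv:1602.06443.

\bibitem{mcd} C. McDiarmid, On the method of bounded differences, in {\em Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{mw} M.V. Menshikov and A.R. Wade, Logarithmic speeds for one-dimensional perturbed random walks in random environments, {\em Stochastic Process. Appl.} {\bf 118} (2008) 389--416.

\bibitem{nevp} J. Neveu and J. Pitman, Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion, in {\em S\'eminaire de Probabilit\'es XXIII}, Springer, 1989, 239--247.

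\bibitem{np} C.M. Newman and M.S.T. Piza, Divergence of shape fluctuations in two dimensions, {\em Ann. Probab.} {\bf 23} (1995) 977--1005.

\bibitem{nummelin} E. Nummelin, A splitting technique for Harris recurrent Markov chains, {\em Z. Wahrsch. Verw. Gebiete} {\bf 43} (1978) 309--318.

\bibitem{sinai} Ya.G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium, {\em Theory Probab. Appl.} {\bf 27} (1982) 256--268.

\bibitem{strassen} V. Strassen, The existence of probability measures with given marginals, {\em Ann. Math. Statist.} {\bf 36} (1965) 423--439.

\end{thebibliography}

\end{document}
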